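\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cF}{{\cal F}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\pf}{\smallskip{\bf Proof.} }

\begin{document}

\title{A Wiener criterion for the quasi-continuity of hitting times under $G$-expectation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this article we determine the closed sets whose hitting time by a multi-dimensional $G$-Brownian motion, or by a non-degenerate $G$-diffusion, is quasi-continuous: a Wiener series has to diverge, quasi-surely, at the point where the set is first hit. This condition is also necessary and sufficient for all $G$-martingales to remain $G$-martingales when stopped at this time. As applications, we treat Lipschitz and planar domains, we find the functions $G$ for which every closed set has a quasi-continuous hitting time, and we find the domains at whose boundary every symmetric $G$-martingale can be stopped.
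\end{abstract}

\section{Introduction}

The $G$-expectation of [P08] is the upper expectation of a family of martingale laws which, in general, is not dominated. Its stochastic calculus is built on quasi-continuous random variables. For this reason a $G$-martingale need not remain a $G$-martingale when it is stopped.

The first results on this question are in [Song11]. A real symmetric $G$-martingale stopped at a level is again a symmetric $G$-martingale, and the hitting time is quasi-continuous if the martingale cannot rest at that level. [Liu20] took up the problem for general dimensions and domains, and proved quasi-continuity for non-degenerate semimartingales in domains with the exterior ball condition; see also [LPW18]. These are, to our knowledge, the most general results available. They give sufficient conditions, obtained by comparing the exit from a domain with the exit from its closure.

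Here we give a necessary and sufficient condition, in every dimension and for every closed set $F$. Let $X$ be a $G$-Brownian motion or a non-degenerate $G$-diffusion. Measure the size of $F$ near a point $x$, at scale $2^{-k}$, by a \emph{least} hitting probability $p_k(F,x)$. We prove that the hitting time $\tau$ of $F$ is quasi-continuous if and only if
$$\sum_k p_k(F,X_\tau)=\infty\quad\hbox{q.s. on }\{\tau<T\},$$
and that this holds if and only if stopping at $\tau$ preserves all $G$-martingales (Theorem 4.4). Sufficiency holds for general non-degenerate $G$-martingales and semimartingales (Theorem 4.1). It follows that the exit times from Lipschitz domains and from simply connected planar domains are quasi-continuous, while those from H\"older domains need not be. We also show that all closed sets have quasi-continuous hitting times exactly when the admissible covariance matrices are proportional. Without non-degeneracy, the domains to which the stopping theorem of [Song11] extends are exactly the strictly convex ones.

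The necessity rests on a Wiener test for controlled diffusions (Theorem 3.4). The closest earlier work is [LL23], on fully nonlinear elliptic equations. There the Wiener condition is shown to be sufficient for boundary regularity, and to be necessary for concave operators with scaling exponent less than one. We use a probabilistic counterpart of their capacity and need no restriction on the exponent. The main step is a comparison of the capacitary potentials at two consecutive scales.

The plan is as follows. Section 2 fixes notation and states the results we quote. Section 3 contains the Wiener test and some lemmas on quasi-continuity. The main theorems are proved in section 4, and the applications are in section 5.

\section{Preliminary}

\subsection{$G$-expectation}

Let $B$ be the canonical process on $\Omega_T=C_0([0,T];\R^d)$. Let $G(H)=\frac12\sup_{\gamma\in\Gamma}\tr(\gamma H)$, where $\Gamma$ is a compact convex set of positive definite matrices. Let $\cP$ be the set of laws under which $B$ is a martingale with $d\langle B\rangle_t/dt\in\Gamma$. It is weakly compact and represents the $G$-expectation ([DHP11], [DNS12]). For Borel variables and sets we write $\hat E[\xi]=\sup_{P\in\cP}E_P[\xi]$ and $c(\cdot)=\sup_{P\in\cP}P(\cdot)$. The filtration $(\cF_t)$ is that of $B$, augmented by the polar sets.

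A map on $\Omega_T$ is \emph{quasi-continuous} if it is continuous outside open sets of arbitrarily small capacity. Processes are adapted, with continuous paths and constant initial value. An $\R^m$-valued process is quasi-continuous if it is so as a map into $W=C([0,T];\R^m)$. A $G$-martingale is a process with $M_t\in L^1_G(\Omega_T)$ and $\hat E_s[M_t]=M_s$ for $s\le t$. It is symmetric if $-M$ is also a $G$-martingale. For vectors these notions are understood componentwise. We use the following facts.

\smallskip\noindent(G1) ([DHP11]) $L^1_G(\Omega_T)$ is the completion of $C_b(\Omega_T)$ under $\hat E|\cdot|$. A bounded Borel variable belongs to it if and only if it has a quasi-continuous version. In particular $P\mapsto E_P[\xi]$ is continuous on $\cP$ for $\xi\in L^1_G(\Omega_T)$, and $P\mapsto P\circ X^{-1}$ is continuous for a quasi-continuous process $X$.

\smallskip\noindent(G2) ([Song10], [STZ11], [NvH13]) Every $G$-martingale has a quasi-continuous version, which we always choose, and is a supermartingale under each $P\in\cP$. For $\xi\in L^1_G(\Omega_T)$, the variable $\hat E_s[\xi]$ is the $P$-essential supremum of $E_{P'}[\xi|\cF_s]$ over the $P'\in\cP$ that agree with $P$ on $\cF_s$.

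\smallskip\noindent(D) (Dini) Upper semi-continuous functions on $\cP$ which decrease to $0$ do so uniformly. Hence, if $X$ is quasi-continuous, $O_n\subset W$ are open and increasing, and $X\in\bigcup_nO_n$ q.s., then $c(X\notin O_n)\to0$.

\subsection{Non-degenerate diffusions and Wiener points}

We write $U(x,r)$ for an open ball in $\R^m$, $|\cdot|$ for Lebesgue measure, and $\osc_Iw=\sup_{s,t\in I}|w_s-w_t|$.

\head{Definition 2.1} For $\delta\in(0,1]$ let $\Theta_\delta$ be the set of pairs $(b,a)$, with $b\in\R^m$ and $a$ a symmetric matrix, such that $|b|\le\delta^{-1}$ and $\delta I\le a\le\delta^{-1}I$. Throughout,
$$\Theta(x)=\{(b(f,x),a(f,x)): f\in\Xi\}\subset\Theta_\delta,\qquad x\in\R^m,$$
where $\Xi$ is a compact metric space, $b$ and $a$ are continuous, and each $\Theta(x)$ is convex. Let $Y$ be the coordinate process on $C([0,\infty);\R^m)$. We denote by $\cR_y$ the set of laws under which $Y$ is a semimartingale starting at $y$, whose drift and quadratic variation have densities $(b_t,a_t)\in\Theta(Y_t)$.

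\head{Theorem 2.2} ([CN23]) The sets $\cR_y$ are non-empty and compact, and $\{(y,R):R\in\cR_y\}$ is closed. Let $\sigma$ be a finite stopping time of the canonical filtration. For $R\in\cR_y$, the conditional law of $Y_{\sigma+\cdot}$ given the past belongs a.s. to $\cR_{Y_\sigma}$. For bounded Borel $\xi$,
$$\sup_{R\in\cR_y}E_R[\xi]=\sup_{R\in\cR_y}E_R[\bar\xi\,],\qquad \bar\xi(w)=\sup_{R'\in\cR_{w_\sigma}}E_{R'}[\xi(w\otimes_\sigma\cdot)],$$
where $\otimes_\sigma$ is concatenation at time $\sigma(w)$, and $\bar\xi$ is upper semianalytic.

\head{Theorem 2.3} ([Kr21a], Theorem 1.1; [Kr21b], section 4) There are positive constants $C,\mu$, depending only on $m,\delta$, such that the following holds for $r\le2$ and $R\in\cR_y$.

i) If $\rho$ is the exit time from $U(y,r)$, then $E_R\int_0^\rho1_D(Y_t)dt\le Cr|D|^{1/m}$ for every Borel set $D$.

ii) If $|y-x|\le r$ and $K\subset\bar U(x,r)$ is compact, then
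$$R(Y\hbox{ meets }K\hbox{ before leaving }U(x,2r))\ge C^{-1}(r^{-m}|K|)^\mu .$$

For $m=1$ these estimates are elementary. By i) and truncation, Theorem 2.2 also applies to stopping times bounded by the exit time from a ball of radius at most $1$.

\head{Definition 2.4} i) A quasi-continuous process $X$ is a \emph{$\Theta$-diffusion} if its laws under the measures $P\in\cP$ are exactly the restrictions to $[0,T]$ of the laws in $\cR_{X_0}$.

ii) A continuous semimartingale $X$, with finite variation part $V$, is \emph{of type $\Theta$} on a stochastic interval if, on this interval,
$$dV_t=b_t\,dL_t,\qquad d\langle X\rangle_t=a_t\,dL_t,\qquad (b_t,a_t)\in\Theta(X_t)\quad dL\hbox{-a.e.},$$
for some continuous non-decreasing adapted process $L$. The filtration may be any one to which $X$ is adapted.

\head{Remark 2.5} The $G$-Brownian motion is a $\Theta$-diffusion with $\Theta=\{0\}\times\Gamma$. So is the solution of
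$$dX=\beta(X)dt+h^{ij}(X)d\langle B^i,B^j\rangle+\sigma(X)dB,$$
with bounded Lipschitz coefficients and $\sigma$ a square matrix with bounded inverse. Here $\Theta=\{(\beta+h^{ij}\gamma_{ij},\sigma\gamma\sigma^*):\gamma\in\Gamma\}$. Indeed, $X$ is quasi-continuous ([Liu20]) and its laws lie in $\cR_{X_0}$. Conversely, if $N$ is the martingale part of $Y$ under $R\in\cR_{X_0}$, then $B'=\int\sigma^{-1}(Y)dN$ has its law in $\cP$ and $Y$ solves the equation driven by $B'$. Pathwise uniqueness gives the claim.

\head{Definition 2.6} Let $A\subset\R^m$ be an $F_\sigma$ set, for instance an open or a closed set. For $x\in\R^m$ put $U_k=U(x,2^{-k})$ and, for $k\ge1$,
$$u_k(y)=\inf_{R\in\cR_y}R(Y\hbox{ meets }A\cap\bar U_k\hbox{ before leaving }U_{k-1}),$$
$$p_k=p_k(A,x)=\inf_{y\in\bar U_k}u_k(y).$$
We call $x$ a \emph{Wiener point} of $A$ if $\sum_kp_k(A,x)=\infty$.

\smallskip
The event above is Borel in $(x,w)$. So $u_k$ and $p_k(A,\cdot)$ are lower semianalytic, hence universally measurable. For Brownian motion, $p_k$ is comparable to the normalized relative capacity in Wiener's classical test.

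\section{Some lemmas}

\subsection{A Wiener test}

Fix $A$ and $x$. Constants $C$ depend only on $m$ and $\delta$. The first lemma is known (see [Kr21a], section 2).

\head{Lemma 3.1} Let $s\le1$, $R\in\cR_y$, let $D$ be closed and $v=s^{-m}|U(y,s)\setminus D|$. The probability that $Y$ does not meet $D$ before leaving $U(y,s)$ is at most $Cv^{1/(2m)}$.

\pf Let $\rho$ be the exit time and $t>0$. Doob's inequality gives $R(\rho<ts^2)\le Ct$. On the event in question, $\rho$ equals the time spent in $U(y,s)\setminus D$ before $\rho$, whose mean is at most $Cs^2v^{1/m}$. So the probability is at most $Ct+Cv^{1/m}/t$. Optimize in $t$. $\Box$

\smallskip
Let $\sigma$ be a stopping time not exceeding the exit time from $U_{k-1}$, and let $H_\sigma$ be the event that $Y$ meets $A\cap\bar U_k$ during $[0,\sigma]$. Theorem 2.2 gives
\begin{equation}\label{dpp}
u_k(y)=\inf_{R\in\cR_y}E_R\big[1_{H_\sigma}+1_{H_\sigma^c}\,u_k(Y_\sigma)\big].
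\end{equation}

\head{Lemma 3.2} For $t>0$, $\ |\{u_k\ge t\}\cap\bar U_k|\le C2^{-km}(p_k/t)^{1/\mu}$.

\pf Let $K$ be a compact subset of this set, and let $\sigma$ be the first time at which $Y$ is in $K$ or outside $U_{k-1}$. By (\ref{dpp}) and Theorem 2.3 ii), for $y\in\bar U_k$,
$$u_k(y)\ge\inf_{R\in\cR_y}E_R[u_k(Y_\sigma)]\ge tC^{-1}(2^{km}|K|)^\mu.$$
Take the infimum over $y$ and the supremum over $K$. $\Box$

\smallskip
The next lemma replaces the subadditivity of capacity, which is not available for an infimum of probabilities. Its proof is a probabilistic form of the local maximum principle of Krylov--Safonov theory (cf. [CC95], chapter 4).

\head{Lemma 3.3} $u_k\le u_{k+1}+Cp_k$ on $U_{k+2}$.

\pf Fix $y\in U_{k+2}$, $q>p_k$ and an integer $J$. For $j\ge0$ put
$$\vartheta=2^{-1/(m\mu)},\qquad s_j=2^{-k-2}(1-\vartheta)\vartheta^j,\qquad t_j=\ell q2^j .$$
By Lemma 3.2 and inner regularity there are compact sets $D_j\subset\{u_k<t_j\}\cap\bar U_k$ with
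$$|\bar U_k\setminus D_j|\le C2^{-km}(\ell2^j)^{-1/\mu}\le C'\ell^{-1/\mu}s_j^m .$$
Choose $\ell=\ell(m,\delta)$ so large that the bound in Lemma 3.1 is at most $1/4$ when $v\le C'\ell^{-1/\mu}$.

Let $\rho_0=0$, and let $\rho_{j+1}$ be the first time after $\rho_j$ at which $|Y-Y_{\rho_j}|=s_j$. Since $\sum s_j=2^{-k-2}$, all the balls $\bar U(Y_{\rho_j},s_j)$ lie in $U_{k+1}$. Say that stage $j$ succeeds if $Y$ meets $D_j$ during $[\rho_j,\rho_{j+1}]$. Let $\sigma$ be the first time of a success in one of the stages $0,\dots,J-1$, and $\sigma=\rho_J$ if they all fail.

Under \emph{every} $R\in\cR_y$, Lemma 3.1 and conditioning show that the first $j$ stages all fail with probability at most $4^{-j}$. Hence
$$E_R[u_k(Y_\sigma)]\le\sum_{j<J}t_j4^{-j}+4^{-J}\le2\ell q+4^{-J}.$$
Since $Y$ stays in $U_{k+1}$ up to $\sigma$, (\ref{dpp}) yields
$$u_k(y)\le R(Y\hbox{ meets }A\cap\bar U_{k+1}\hbox{ before leaving }U_k)+2\ell q+4^{-J}.$$
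Take the infimum over $R$, and let $J\to\infty$ and $q\downarrow p_k$. $\Box$

\head{Theorem 3.4} Let $e_k(y)=\sup_{R\in\cR_y}R(Y\hbox{ does not meet }A\hbox{ before leaving }U_k)$. For $n>k\ge1$,

i) $e_k(y)\le\prod_{j=k+1}^n(1-p_j)$ for $y\in\bar U_n$;

ii) $e_k(y)\ge1-u_n(y)-C\sum_{j=k}^{n-1}p_j$ for $y\in U_{n+1}$.

\noindent Consequently, $x$ is a Wiener point of $A$ if and only if $\lim_{y\to x}e_k(y)=0$ for every $k$.

\pf i) Let $k<j\le n$. At its exit time from $U_j$ the process is in $\bar U_j$. Given the past, it then meets $A$ before leaving $U_{j-1}$ with probability at least $p_j$.

ii) We have $1-e_k\le u_k$. Now add the inequalities of Lemma 3.3 for the indices $k,\dots,n-1$.

If the series diverges, the limit is $0$ by i). If it converges, choose $k$ with $C\sum_{j\ge k}p_j\le1/4$. By Lemma 3.2, for large $n$ there is a point of $U_{n+1}$ where $u_n<1/4$. At this point $e_k>1/2$. $\Box$

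\head{Lemma 3.5} Let $X$ be of type $\Theta$ on $[\sigma,\sigma']$, where $\sigma\le\sigma'\le T$ are stopping times. On an extension of the probability space there is a process $Y$, whose conditional law given the past at time $\sigma$ belongs a.s. to $\cR_{X_\sigma}$, such that $X_t=Y_{L_t-L_\sigma}$ on $[\sigma,\sigma']$.

\pf On $[\sigma,\sigma']$ the process $X$ is constant wherever $L$ is. Changing time by the inverse of $L-L_\sigma$ therefore gives a continuous semimartingale $Y$ on $[0,L_{\sigma'}-L_\sigma]$ with differential characteristics in $\Theta(Y)$. Continue it by a Borel selection of $y\mapsto\cR_y$. Passing to the filtration generated by $Y$ and the past at time $\sigma$ replaces the characteristics by their conditional expectations. These stay in $\Theta(Y)$ by convexity. $\Box$

\subsection{Quasi-continuity and stopping}

Let $F\subset\R^m$ be closed and let $X$ be a quasi-continuous process with $X_0\notin F$. For $w\in W$ put $\tau_A(w)=\inf\{t:w_t\in A\}\wedge T$. Write $\tau=\tau_F$, write $\tau^\circ$ for the hitting time of the interior $F^\circ$, and $\tau_n$ for that of $\{\dist(\cdot,F)\le1/n\}$. The same letters denote these functionals evaluated at $X$.

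On $W$, the times $\tau$ and $\tau_n$ are lower semi-continuous, $\tau^\circ$ is upper semi-continuous, and $\tau_n\uparrow\tau$. We say that $X$ \emph{does not rest at} $\tau$ if, q.s. on $\{\tau<T\}$, it is constant on no interval $[\tau,\tau+h]$ with $h>0$.

\head{Lemma 3.6} i) The following are equivalent: $\tau$ is quasi-continuous; $\tau\in L^1_G(\Omega_T)$; the map $P\mapsto E_P[\tau]$ is upper semi-continuous; $\hat E[\tau-\tau_n]\to0$.

ii) Suppose that
\begin{equation}\label{osc}
\lim_{n\to\infty}c\big(\osc_{[\tau_n,\tau]}X>\varepsilon\big)=0\quad\hbox{for every }\varepsilon>0.
\end{equation}
Then $X^\tau$ is quasi-continuous. If moreover $X$ does not rest at $\tau$, then $\tau$ is quasi-continuous.

\pf i) Each statement implies the next, by (G1) and by (D) applied to $E_P[\tau-\tau_n]$. Suppose that $\hat E[\tau-\tau_n]\to0$. The functional
$$\theta_n(w)=\int_0^T1\wedge\big(n\min_{s\le t}\dist(w_s,F)\big)\,dt$$
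is continuous, and $\tau_n\le\theta_n\le\tau$. The sets $O_j=\{\tau-\theta_{n_j}>1/j\}\subset W$ are open, and $n_j$ can be chosen so that $c(X\in O_j)\le2^{-j}$. Outside $O=\bigcup_{j\ge J}O_j$ we have $\theta_{n_j}\to\tau$ uniformly, so $\tau$ is continuous there. If $X$ is continuous outside an open set $N$, then $N\cup X^{-1}(O)$ is open, has capacity at most $c(N)+2^{1-J}$, and $\tau(X)$ is continuous outside it.

ii) The map $w\mapsto w^{\theta_n(w)}$ is continuous, and $\|w^{\theta_n}-w^\tau\|_\infty\le\osc_{[\theta_n,\tau]}w$. The sets $\{\osc_{[\theta_n,\tau]}w>\varepsilon\}$ are open. So the argument in i) shows that $X^\tau$ is quasi-continuous.

For $\eta>0$ define
$$\zeta(w)=\inf\{t:\ \dist(w_s,F)<1/n\hbox{ and }|w_t-w_s|>\eta\hbox{ for some }s\le t\}\wedge T.$$
This functional is upper semi-continuous. We have $\tau\le\zeta$ whenever $\osc_{[\tau_n,\tau]}w\le\eta$. We also have $\zeta\le\zeta_\eta:=\inf\{t\ge\tau:|w_t-w_\tau|>\eta\}\wedge T$. Therefore
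$$\limsup_{P'\to P}E_{P'}[\tau]\le E_P[\zeta_\eta]+T\,c\big(\osc_{[\tau_n,\tau]}X>\eta\big).$$
Let $n\to\infty$ and then $\eta\to0$. If $X$ does not rest at $\tau$, the right side tends to $E_P[\tau]$, and i) applies. $\Box$

\smallskip
The martingale identity in the next lemma is proved as in [Song11].

\head{Lemma 3.7} Let $\sigma\le T$ be a stopping time.

i) If $M$ is a $G$-martingale and $M^\sigma$ has a quasi-continuous version, then $M^\sigma$ is a $G$-martingale. This is the case if $\sigma$ is quasi-continuous.

ii) Let $Z$ be a quasi-continuous process which q.s. has no interval of constancy. If $Z^\sigma$ has a quasi-continuous version, then $\sigma\in L^1_G(\Omega_T)$.

\pf i) For $\xi\in C_b(\Omega_T)$ we have $|M_t|\le\|\xi\|_\infty+\hat E_t|M_T-\xi|$. The last term is a supermartingale under each $P$, so
$$\hat E\big[(|M_{t\wedge\sigma}|-\|\xi\|_\infty)^+\big]\le\hat E|M_T-\xi|.$$
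Thus the truncations of $M_{t\wedge\sigma}$ converge to it in norm, and $M_{t\wedge\sigma}\in L^1_G(\Omega_T)$ by (G1). For $s<t$ and $P'\in\cP$, the variable $E_{P'}[M_{t\wedge\sigma}|\cF_s]$ equals $M_\sigma$ on $\{\sigma\le s\}$. On $\{\sigma>s\}$ it lies between $E_{P'}[M_t|\cF_s]$ and $M_s$. Now (G2) gives $\hat E_s[M_{t\wedge\sigma}]=M_{s\wedge\sigma}$. The last assertion holds because $(w,t)\mapsto w^t$ is continuous.

ii) The functional $\phi_\eta(w)=\int_0^T1\wedge(\eta^{-1}\osc_{[t,T]}w)\,dt$ is continuous, so $\phi_\eta(Z^\sigma)\in L^1_G(\Omega_T)$. Clearly $\phi_\eta(Z^\sigma)\le\sigma$. Fix $h>0$. Then $\phi_\eta(Z^\sigma)\ge\sigma-h$ if $Z$ belongs to the open set
$$O_\eta=\{w:\ \osc_{[s,s+h]}w>\eta\hbox{ for all }s\le T-h\}.$$
By (D), $c(Z\notin O_\eta)\to0$ as $\eta\downarrow0$. Since $h$ is arbitrary, $\hat E|\sigma-\phi_\eta(Z^\sigma)|\to0$. $\Box$

\section{Hitting times}

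\subsection{Hitting times for $G$-martingales and semimartingales}

\head{Theorem 4.1} Let $X$ be a quasi-continuous process which is of type $\Theta$ on $[0,T]$ under each $P\in\cP$. Let $A$ be an $F_\sigma$ set with closure $F$, and $X_0\notin F$. Assume that
\begin{equation}\label{W}
\sum_kp_k(A,X_\tau)=\infty\quad\hbox{q.s. on }\{\tau<T\}.
\end{equation}

i) The process $X^\tau$ is quasi-continuous, and $X^{\tau_A}=X^\tau$ q.s. If $X$ is a (symmetric) $G$-martingale, so is $X^\tau$.

ii) If $X$ does not rest at $\tau$, then $\tau$ is quasi-continuous and $\tau_A=\tau$ q.s.

\pf We first prove (\ref{osc}). Fix $\varepsilon>0$ and $k\ge1$ with $2^{-k}\le\varepsilon$. For each Wiener point $x$ of $A$ choose $n(x)>k$ with $\prod_{j=k+1}^{n(x)}(1-p_j(A,x))\le\varepsilon$. Countably many of the balls $U(x,2^{-n(x)})$, say $U^1,U^2,\dots$, cover all Wiener points. Let $\sigma_n$ be the hitting time of $\bar U^1\cup\dots\cup\bar U^n$ by $X$, capped at $T$.

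Suppose that $\sigma_n<\tau$, that $X_{\sigma_n}$ lies in the ball $\bar U^i$ with centre $x_i$, and that $\osc_{[\sigma_n,\tau]}X>2\varepsilon$. Then, after $\sigma_n$, the process leaves $U(x_i,2^{-k})$ without meeting $A$. Lemma 3.5 and Theorem 3.4 i) therefore give
\begin{equation}\label{unif}
c\big(\sigma_n<\tau,\ \osc_{[\sigma_n,\tau]}X>2\varepsilon\big)\le\varepsilon\quad\hbox{for all }n.
\end{equation}

Let $O_n$ be the set of $w\in W$ for which there are times $s\le t\le T$ such that

(a) $\dist(w_r,F)>1/n$ for all $r\le s$;

(b) $\osc_{[s,t]}w<\varepsilon$;

(c) $t=T$ or $w_t\in U^1\cup\dots\cup U^n$.

\noindent These sets are open and increasing. By (\ref{W}), $X\in\bigcup_nO_n$ q.s.: take $t=\tau$, and $s<\tau$ close to $\tau$. Hence $c(X\notin O_n)\to0$ by (D).

On $\{X\in O_n\}$ we have $s\le\tau_n$ and $\sigma_n\le t$. If $\tau\le t$, then $\osc_{[\tau_n,\tau]}X<\varepsilon$. Otherwise $\sigma_n<\tau$ and $\osc_{[\tau_n,\tau]}X<\varepsilon+\osc_{[\sigma_n,\tau]}X$. With (\ref{unif}) we obtain
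$$\limsup_{n\to\infty}c\big(\osc_{[\tau_n,\tau]}X>3\varepsilon\big)\le\varepsilon .$$
As $\varepsilon$ is arbitrary, (\ref{osc}) follows. Lemmas 3.6 ii) and 3.7 i) give the assertions about $X^\tau$ and $\tau$.

Finally, at a Wiener point $x$ we have $e_k(x)=0$ for every $k$. By Lemma 3.5 with $\sigma=\tau$, the process $X$ is q.s. constant on $[\tau,\tau_A]$. This gives the assertions about $\tau_A$. $\Box$

\head{Remark 4.2} i) A real symmetric $G$-martingale $M$ is of type $\{(0,1)\}$, with $L=\langle M\rangle$. Taking $A=(a,\infty)$ gives Theorem 4.1 of the arXiv version of [Song11]. An $\R^m$-valued symmetric $G$-martingale is of type $\Theta_\delta$ as soon as $d\langle M\rangle\ge\delta I\,d\tr\langle M\rangle$.

ii) For non-symmetric $G$-martingales some condition on the finite variation part is needed. Let $d=1$ and $\Gamma=[1,2]$. Let $\rho$ be the hitting time of $1$ by $B$, and let $\tau$ be the hitting time of $1$ by the $G$-martingale
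$$M_t=B_{t\wedge\rho}+\langle B\rangle_t-2t.$$
Under $P$ let $d\langle B\rangle/dt$ equal $2$ on $[0,T/2]$ and $1$ afterwards. Obtain $P_n$ by changing it to $1$ on $[0,1/n]$. Then $P_n\to P$ and $\tau=T$ $P_n$-a.s., but $E_P[M_\tau-M_T]>0$. So $M_\tau\notin L^1_G(\Omega_T)$.

\smallskip
In [Liu20] the non-degeneracy constants may depend on $P$ and $\omega$, and are needed only just after $\tau$. Under that assumption, too, the exterior ball condition can be relaxed.

\head{Proposition 4.3} Let $F$ be closed, with $\limsup_{r\to0}r^{-m}|F^\circ\cap U(x,r)|>0$ for every $x\in\partial F$. Let $X$ be quasi-continuous, with $X_0\notin F$, and a semimartingale under each $P\in\cP$. Put $L=\tr\langle X\rangle+\int|dV|$. Suppose that, for each $P$ and $P$-a.e. $\omega$ with $\tau<\tau^\circ$, there is $\delta>0$ such that $L$ is strictly increasing and $d\langle X\rangle\ge\delta I\,dL$ on $[\tau,(\tau+\delta)\wedge\tau^\circ]$. Then $\tau=\tau^\circ$ q.s., and $\tau$ is quasi-continuous.

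\pf Fix $P$ and let $a=d\langle X\rangle/dL$. Put
$$\sigma_j=\inf\Big\{t\ge\tau:\int_\tau^t1_{\{a\not\ge I/j\}}dL>0\Big\}\wedge\tau^\circ .$$
Then $X$ is of type $\Theta_{1/j}$ on $[\tau,\sigma_j]$. By Theorem 2.3 ii), every point of $\partial F$ is a Wiener point of $F^\circ$ for $\Theta_{1/j}$. As in the last step of Theorem 4.1, $X$ is a.s. constant on $[\tau,\sigma_j]$, and hence so is $L$.

On $\{\tau<\tau^\circ\}$ this contradicts the assumption for large $j$. So $\tau=\tau^\circ$ q.s. Thus $P\mapsto E_P[\tau]$ is upper semi-continuous, and Lemma 3.6 i) applies. $\Box$

\subsection{The criterion for $G$-Brownian motion and $G$-diffusions}

\head{Theorem 4.4} Let $X$ be a $\Theta$-diffusion, for instance the $d$-dimensional $G$-Brownian motion. Let $F$ be any closed set with $X_0\notin F$, and let $\tau=\inf\{t:X_t\in F\}\wedge T$. The following are equivalent.

(a) $\tau$ is quasi-continuous.

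(b) $X^\tau$ has a quasi-continuous version.

(c) $M^\tau$ is a $G$-martingale for every $G$-martingale $M$.

(d) $\sum_kp_k(F,X_\tau)=\infty$ q.s. on $\{\tau<T\}$.

\pf Clearly (a) implies (b), and it implies (c) by Lemma 3.7 i). Conversely, (b) implies (a) by Lemma 3.7 ii) with $Z=X$ and Lemma 3.6 i). In the same way (c) implies (a), using (G2) and $Z=B$. Theorem 4.1 shows that (d) implies (a).

Suppose now that (d) fails. We show that $\hat E[\tau-\tau_n]\not\to0$, which excludes (a). By Egorov's theorem and inner regularity, there are $R\in\cR_{X_0}$, a time $T'<T$ and a compact set $K\subset F$ such that $\sum_jp_j(F,\cdot)$ converges uniformly on $K$ and
$$\alpha:=R(S)>0,\qquad S=\{\tau\le T',\ Y_\tau\in K\}.$$

{\it Step 1: from most points near $K$ one can avoid $F$ for a fixed time.} Choose $k$ such that $C\sum_{j\ge k}p_j(F,x)\le1/4$ for all $x\in K$, with $C$ as in Theorem 3.4. Choose $h\in(0,T-T')$ such that, under every law in $\bigcup_y\cR_y$, the probability of moving a distance $2^{-k-1}$ by time $h$ is at most $1/4$. Put
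$$g(y)=\sup_{R'\in\cR_y}R'(Y_t\notin F\hbox{ for all }t\le h),\qquad D=\{g\ge1/4\}.$$
The set $D$ is universally measurable. Let $x\in K$, $n>k$ and $y\in U(x,2^{-n-1})$. If $u_n(y)<1/4$, then $e_k(y)>1/2$ by Theorem 3.4 ii), and hence $y\in D$. Lemma 3.2 now gives
$$\beta_n:=\sup_{x\in K}2^{nm}|U(x,2^{-n-1})\setminus D|\le C\sup_{x\in K}p_n(F,x)^{1/\mu}\longrightarrow0 .$$

{\it Step 2: on its way to $K$, the process meets such points.} Let $n$ be large, $s=2^{-n-2}$ and $K_n=\{\dist(\cdot,K)\le2s\}$. Choose a compact set $D_n\subset D\cap K_n$ with $|(D\cap K_n)\setminus D_n|\le s^m/n$. Let $\sigma$ be the first time at which $\dist(Y,K)=s$.

On $\{\sigma\le T'\}$ the ball $U(Y_\sigma,s)$ does not meet $K$, and it is contained in $U(x,2^{-n-1})$ for some $x\in K$. So
$$|U(Y_\sigma,s)\setminus D_n|\le(4^m\beta_n+1/n)s^m .$$
By Lemma 3.1, outside an event of $R$-probability $o(1)$, the process meets $D_n$ after $\sigma$ and before leaving this ball. On $S$ we have $\sigma<\tau$, and the process leaves the ball no later than $\tau$, because $Y_\tau\in K$. Thus the hitting time $\zeta_n$ of $D_n$ satisfies
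$$R(\zeta_n<\tau\wedge T')\ge\alpha-o(1).$$

{\it Step 3: change the law at $\zeta_n$.} Since $g\ge1/4$ on $D_n$, Theorem 2.2 at the time $\zeta_n\wedge T'$ gives
$$\sup_{R'\in\cR_{X_0}}R'(\zeta_n<\tau\wedge T',\ \tau\ge\zeta_n+h)\ge\frac{\alpha-o(1)}4 .$$
This event depends only on the path on $[0,T]$. On it $\dist(Y_{\zeta_n},F)\le2s\le1/n$, so $\tau_n\le\zeta_n$ and $\tau-\tau_n\ge h$. As $X$ is a $\Theta$-diffusion, $\liminf_n\hat E[\tau-\tau_n]\ge\alpha h/4>0$. $\Box$

\head{Remark 4.5} Theorem 4.4 shows that (\ref{W}) cannot be weakened in Theorem 4.1 when $A$ is closed. For target sets that are not closed, and for processes that are not $\Theta$-diffusions, we claim only the sufficiency of (\ref{W}).

\section{Applications}

\head{Corollary 5.1} Let $F$ be closed. Suppose that at each $x\in\partial F$ one of the following holds:

i) $\limsup_{r\to0}r^{-m}|F\cap U(x,r)|>0$;

ii) $m=1$;

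iii) $m=2$, and the connected component of $x$ in $F$ is not a single point.

\noindent Then (\ref{W}) holds with $A=F$, for every $\Theta$. In particular, the exit time of a $\Theta$-diffusion from a Lipschitz domain, or from any simply connected planar domain, is quasi-continuous.

\pf In case i), $\limsup_kp_k>0$ by Theorem 2.3 ii). By repeated use of the same estimate, $Y$ follows any given polygonal path of length at most $20\cdot2^{-k}$, to within $2^{-k}/100$, with probability bounded below independently of $k$ and of the law.

In case ii), take a path that crosses $x$. In case iii), take a path that winds around $x$ in $U_k\setminus\bar U_{k+1}$ and crosses itself transversally. Then the trajectory contains a loop surrounding $x$, and for large $k$ this loop must meet the component of $x$. In both cases $\liminf_kp_k>0$. Finally, every component of the complement of a simply connected planar domain is unbounded. $\Box$

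\smallskip
Lipschitz regularity cannot be replaced by H\"older regularity of any order less than one.

\head{Example 5.2} Let $d\ge4$ and $\Gamma=\{I\le\gamma\le\Lambda I\}$ with $\Lambda>d-1$. For $\varepsilon,\ell>0$ put $z=\ell e_1$ and
$$F=z+\{(x_1,x')\in\R\times\R^{d-1}:\ x_1\ge|x'|^{1/(1+\varepsilon)}\}.$$
For small $\ell$, the hitting time of $F$ by $B$ is not quasi-continuous.

Indeed, $F\cap\bar U(z,2^{-k})$ lies within $2^{-k(1+\varepsilon)}$ of the axis. Testing with standard Brownian motion gives $p_k(F,z)\le C2^{-k\varepsilon(d-3)}$, so $z$ is not a Wiener point.

Now write $B-z=\rho\Phi$ with $|\Phi|=1$, and use the covariance $I+(\Lambda-1)\Phi\Phi^*$ until $z$ is reached. In the clock $s=\int\rho^{-2}dt$, the process $\Phi$ is a spherical Brownian motion started at $-e_1$, and $\log(\rho/\ell)$ is a Brownian motion with drift $-\kappa$, where $\kappa=(\Lambda-d+1)/2>0$. Hence $\rho_s\le C_1\ell e^{-\kappa s/2}$ for all $s$.

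The process $\Phi$ never hits $e_1$. For $n\ge1$ it comes within $\eta$ of $e_1$ during $[n,n+1]$ with probability at most $C\eta^{d-3}$. By the Borel--Cantelli lemma, $|\Phi_s-e_1|\ge C_2e^{-\varepsilon\kappa s/2}$ for all $s$. Here $C_1,C_2$ are positive finite random variables whose joint law does not depend on $\ell$.

On $F\setminus\{z\}$ we have $|\Phi-e_1|\le2\rho^\varepsilon$. So for small $\ell$, with positive probability, $B$ first meets $F$ at $z$, at the time $\int_0^\infty\rho_s^2\,ds<T$. Thus condition (d) of Theorem 4.4 fails.

\head{Theorem 5.3} The hitting time by $B$ of every closed set $F\not\ni0$ is quasi-continuous if and only if all matrices in $\Gamma$ are proportional.

\pf Suppose that $\Gamma\subset\R_+\gamma_0$. Then every law in $\cR_y$ is that of a time-changed Brownian motion with covariance $\gamma_0$. By Theorem 3.4, a point of $F$ which is not a Wiener point is irregular for this Brownian motion in the classical sense. By the Kellogg--Evans theorem ([PS78]), Brownian motion a.s. does not hit the set of irregular points of $F$. So (d) holds.

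Suppose next that $\Gamma$ contains two matrices which are not proportional. After a linear change of coordinates, they are $I\pm S$, where $S$ is diagonal and $s:=S_{11}-S_{22}>0$. Let $F=\{x_1=\ell,\ x_2=0\}$. Standard Brownian motion started outside $F$ never meets it, so $p_k(F,\cdot)=0$ for all $k$. By Theorem 4.4 it suffices to find $\ell>0$ and $P\in\cP$ with $P(\tau<T)>0$.

Let $(\rho,\phi)$ be polar coordinates for $(x_1-\ell,x_2)$. For small $\eta>0$ put
$$\gamma(x)=I+\eta\cos(2\phi)S\in\Gamma,\qquad v=\log\rho-\frac{\eta s}{32}\cos4\phi .$$
Let $P$ be the law of the diffusion with covariance $\gamma(x)$ until it meets $F$, and with covariance $I$ afterwards. We have
$$\Delta\log\rho=0,\qquad \tr(SD^2\log\rho)=-\frac{s\cos2\phi}{\rho^2},\qquad \Delta\cos4\phi=-\frac{16\cos4\phi}{\rho^2}.$$
It follows that
$$\tr(\gamma D^2v)=\big(-\eta s/2+O(\eta^2)\big)\rho^{-2}.$$
Fix $\eta$ so small that the bracket is bounded above by a negative constant. Since $|Dv|\le C/\rho$, we get $\tr(\gamma D^2e^{\varepsilon v})\le0$ off $F$ for some $\varepsilon>0$.

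Thus $e^{\varepsilon v}(B)$, which is comparable to $\rho^\varepsilon$, is a non-negative local supermartingale until $F$ is met. Consequently, for $\ell<1$, the probability that $\rho$ reaches $\sqrt\ell$ before $0$ is at most $C\ell^{\varepsilon/2}$. The probability that $\rho$ stays below $\sqrt\ell$ during $[0,T)$ is at most $C\ell/T$. So $P(\tau<T)>0$ for small $\ell$. $\Box$

\smallskip
Finally we drop all non-degeneracy of the martingale. We call an open set \emph{strictly convex} if it is convex and its boundary contains no segment.

\head{Theorem 5.4} Suppose that $\Gamma$ is not a single point. Let $Q\subset\R^m$ be a connected open set containing $0$. The following are equivalent.

(a) Every $\R^m$-valued symmetric $G$-martingale starting at $0$ remains a symmetric $G$-martingale when stopped on leaving $Q$.

(b) $Q$ is strictly convex.

\pf Put $F=Q^c$. Assume (b), and let $M$ be such a martingale. We adapt the argument of [Song11]. Under each $P$ we have $M_{\tau^\circ}\in\bar Q$, and its conditional expectation at time $\tau$ is $M_\tau$. On $\{\tau<T\}$ the point $M_\tau$ is an extreme point of $\bar Q$. Hence $M_{\tau^\circ}=M_\tau$, and $M$ is constant on $[\tau,\tau^\circ]$.

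The sets $\{w:\osc_{[\tau_n,\tau^\circ]}w<\varepsilon\}$ are open and increasing, and their union contains $M$ q.s. So (D) gives (\ref{osc}), and (a) follows from Lemmas 3.6 and 3.7.

Assume that (b) fails. We claim that there are $\kappa>0$ and points $z^n_0=0,z_1^n,\dots,z_N^n$, converging to $z_0,\dots,z_N$ as $n\to\infty$, such that
$$z^n_{j-1}+\beta(z^n_j-z^n_{j-1})\in Q\qquad(-\kappa\le\beta\le1,\ 1\le j\le N),$$
while the segment $[z_{N-1},z_N]$ meets $\partial Q$ at a point other than $z_N$.

If $Q$ is convex and $[x-v,x+v]\subset\partial Q$ with $v\ne0$, take $z_1^n=(1-1/n)x$ and $z_2^n=(1-1/n)(x+v)$. If $Q$ is not convex, the pairs $(y,z)$ with $[y,z]\subset Q$ form a non-empty, open, proper subset of the connected set $Q\times Q$. So there are such pairs $(y^n,z^n)$ converging to some $(y,z)\in Q\times Q$ for which $[y,z]$ meets $\partial Q$. Join $0$ to $y$ by a polygon in $Q$, replace its last vertex by $y^n$, and append $z^n$. After discarding finitely many $n$, this proves the claim.

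Choose $\gamma_0,\gamma_1\in\Gamma$ and $e\in\R^d$ with $e\cdot\gamma_0e\ne e\cdot\gamma_1e$. Let $P_s$ be the law of Brownian motion with covariance $\gamma_s=(1-s)\gamma_0+s\gamma_1$. Let $\eta$ be the affine function of $\langle e\cdot B\rangle_{T/2}$ for which $\eta=s$ $P_s$-a.s. Choose bounded continuous functions $z_j(\cdot)$ with $z_j(1/n)=z_j^n$ and $z_j(0)=z_j$.

Divide $[T/2,T]$ into $N$ intervals. Let $\beta^j$ be the increment process of $e\cdot B$ over the $j$-th interval, stopped on reaching $1$. It is quasi-continuous by Theorem 4.1. Hence
$$M=\sum_{j=1}^N\beta^j\,\big(z_j(\eta)-z_{j-1}(\eta)\big)$$
is a symmetric $G$-martingale.

Realize all $P_s$ on one space as the laws of $\gamma_s^{1/2}\tilde B$, with $\tilde B$ a standard Brownian motion, and let $M^{(s)}$ be the corresponding copies of $M$. Then $M^{(1/n)}\to M^{(0)}$ uniformly, a.s. The functional $\psi(w)=1\wedge\osc_{[\tau,T]}w$ is upper semi-continuous, so $\limsup_n\psi(M^{(1/n)})\le\psi(M^{(0)})$.

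With positive probability, each of the $N$ increment processes of $e\cdot\gamma_0^{1/2}\tilde B$ exceeds $1$ before reaching $-\kappa$. On this event $M^{(1/n)}$ stays in $Q$ for large $n$, so $\psi(M^{(1/n)})=0$, whereas $\psi(M^{(0)})>0$. By Fatou's lemma,
$$\limsup_{n\to\infty}E_{P_{1/n}}[\psi(M)]<E_{P_0}[\psi(M)].$$
But $P_{1/n}\to P_0$ and $\psi(M)=1\wedge\osc_{[0,T]}(M-M^\tau)$. By (G1), $M^\tau$ has no quasi-continuous version, and by (G2) it is not a $G$-martingale. $\Box$

\end{document}
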